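\documentclass[11pt]{amsart}
\usepackage{times,amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}[thm]{Example}

\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PM}{\partial M}

\begin{document}

\title[A Short Proof of Generic Uniqueness]{A Short Proof of Generic Uniqueness of Area Minimizing Disks for Extreme Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact, orientable, mean convex $3$-manifold with $H_2(M,\BZ)=0$. We give a short proof of Coskunuzer's theorem that a generic simple closed curve in $\PM$, nullhomotopic in $M$, spans exactly one area minimizing disk. The same argument applies to absolutely area minimizing surfaces. We sort the curves of nonuniqueness according to a point enclosed by two of their minimizers, and observe that each class is nowhere dense. The proof takes no limits of minimizers.
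\end{abstract}

\maketitle

\section{Introduction}

Douglas and Rad\'o solved the Plateau problem for disks in $\BR^3$, and Morrey \cite{Mo2} solved it in Riemannian manifolds. For oriented surfaces of unrestricted genus, existence and regularity come from geometric measure theory \cite{Fe}. Meeks and Yau \cite{MY1}, \cite{MY2} proved that least area disks are embedded when the curve lies in the boundary of a mean convex $3$-manifold.

A curve may span several minimizers, but this is exceptional. Results of this kind for smooth boundaries, which are free to move in the ambient space, are due to Tromba \cite{Tr}, Morgan \cite{M}, White \cite{Wh1}, and Caldini, Marchese, Merlo and Steinbr\"uchel \cite{CMMS}. Coskunuzer \cite{Co} treated continuous curves confined to a mean convex boundary, with the $C^0$ topology. We reprove his two theorems.

\vspace{.1in}

\noindent {\bf Theorem 3.3:} Suppose that $M$ is a compact, orientable, mean convex $3$-manifold and $H_2(M,\BZ)=0$. Among the simple closed curves in $\PM$ that are nullhomotopic in $M$, those spanning exactly one area minimizing disk form a generic set.

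\vspace{.1in}

\noindent {\bf Theorem 4.2:} Let $M$ be as above. Among the simple closed curves in $\PM$ that are nullhomologous in $M$, those spanning exactly one absolutely area minimizing surface form a generic set.

\vspace{.1in}

As usual, a set is {\em generic} if it contains a countable intersection of open dense sets. In \cite{Co} the set of curves of uniqueness is said to {\em be} such an intersection. We prove this as well, once the curves of positive two-dimensional measure are left out (Proposition 5.1). With those curves included, equality can fail (Example 5.2).

The proof in \cite{Co} first constructs two extremal minimizers for each curve, as limits of minimizers from either side. It then measures the region between them along a transversal, sums these widths over a foliation to get density, and proves separately that having small width is an open condition. Coskunuzer and Etg\"u \cite{CE} removed the assumption on $H_2$ by measuring on an auxiliary annulus, or by enlarging $M$. Their proofs also treat density and openness separately, and rely on compactness theorems for minimizers.

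Our argument is the following. Two different minimizers with the same boundary enclose an open set, and hence a point $p_k$ of a fixed dense sequence in $M$. Let $\F_k$ be the set of curves for which $p_k$ is enclosed in this way. Disjoint curves have disjoint minimizers, so {\em any two curves in $\F_k$ intersect}. But every nonempty open set of curves contains two disjoint curves, and these stay disjoint under perturbation. So $\F_k$ is nowhere dense, and the theorem follows.

For disks, this is the whole proof when no minimizer lies in $\PM$, as is the case if $\PM$ is strictly mean convex. The fact that disjoint curves give disjoint regions is the central idea of \cite{Co}. What we add is that it yields genericity directly, with no extremal minimizers, transversals, widths or limits.

Section 2 lists the classical results that we use. Sections 3 and 4 prove the two theorems. Section 5, on which the proofs do not depend, discusses the exact form of the generic set and the assumption on $H_2$.

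\section{Preliminaries}

We write $|X|$ for the two-dimensional Hausdorff measure of $X$.

\begin{defn}
A compact $3$-manifold $M$, contained in a Riemannian $3$-manifold $N$, is {\em mean convex} if $\PM$ is piecewise smooth, and each face has nonnegative mean curvature for the inward normal and is the intersection of $M$ with a smooth embedded surface in $N$.
\end{defn}

\noindent {\bf Convention:} From now on $M$ is compact, oriented and mean convex, and $H_2(M,\BZ)=0$. We may assume that it is connected. A {\em curve} is a continuous embedding $S^1\to\PM$, often identified with its image. The space $\A$, with the supremum metric, consists of the curves that are nullhomotopic in $M$ when we discuss disks, and of those that are nullhomologous in $M$ when we discuss surfaces. We write $\A'\subset\A$ for the curves with exactly one minimizer, and $\A_0\subset\A$ for the curves with $|\Gamma|=0$.

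\vspace{.1in}

The space $\A$ is a $G_\delta$ in the complete space $C^0(S^1,\PM)$. Indeed, the homotopy or homology condition is open, and so is the condition that $\Gamma(s)\neq\Gamma(t)$ whenever $|s-t|\geq 1/n$. Hence $\A$ is completely metrizable, and its generic subsets are dense. The set $\A_0$ is a dense $G_\delta$, since each set $\{|\Gamma|<1/n\}$ is open and contains the piecewise smooth curves.

Two curves are {\em parallel} if they are disjoint and bound an annulus in $\PM$. By the Schoenflies theorem, every curve is the core of an annulus, and disjoint essential curves in an annulus are parallel. So every curve has parallel curves arbitrarily close to it on either side, and being parallel is an open condition on pairs.

\begin{defn}
Consider the continuous $W^{1,2}$ maps of the closed unit disk into $M$ whose boundary values parametrize $\Gamma$ monotonically. An {\em area minimizing disk} is the image of a weakly conformal map that has least area in this class. An {\em absolutely area minimizing surface} is an integer rectifiable $2$-current in $M$ of least mass with boundary $[\Gamma]$. A minimizer of either kind is {\em proper} if it meets $\PM$ only in $\Gamma$.
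\end{defn}

If $\Gamma$ is not rectifiable, then $[\Gamma]$ means $[\Gamma']+\partial[R]$, where $\Gamma'$ is a piecewise smooth parallel curve and $R$ is the annulus between them, suitably oriented. For $\Gamma\in\A_0$ this does not depend on $\Gamma'$. Since $\A_0$ is generic, the convention adopted for the other curves will not matter.

We use three known results. The first is the theorem of Meeks and Yau.

\begin{lem}[\cite{MY1}, \cite{MY2}]
Every curve that is nullhomotopic in $M$ spans an area minimizing disk. Each such disk is embedded, is smooth in its interior, and is either proper or contained in $\PM$. Proper area minimizing disks with disjoint boundaries are disjoint.
\end{lem}

The second is the standard theory of minimizing currents. It combines the Federer--Fleming existence theorem, interior regularity \cite[5.4.15]{Fe}, and the strong maximum principle \cite{SW}, \cite[Theorem 4]{Wh2}. The corners allowed by Definition 2.1 are convex, and act as barriers just as the faces do.

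\begin{lem}
Every nullhomologous $\Gamma\in\A_0$ spans an absolutely area minimizing surface. Away from $\Gamma$, each such surface is a smooth embedded minimal surface with locally constant multiplicity, and each of its components lies either in $\PM$ or in the interior of $M$.
\end{lem}

The third says that every embedded disk of finite measure is a competitor. It goes back to Morrey \cite{Mo1}, and in this form it follows from \cite[Theorem 1.2]{NR} and the measurable Riemann mapping theorem. In the proof of Theorem 3.3 it serves only to cut and paste minimizers that lie in $\PM$.

\begin{lem}
A topologically embedded closed disk $X\subset M$ with $|X|<\infty$ has a continuous, monotone, weakly conformal $W^{1,2}$ parametrization of area at most $|X|$.
\end{lem}

\section{Generic Uniqueness for Area Minimizing Disks}

The following observation is what produces genericity.

\begin{lem}
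If no two curves of a set $\F\subset\A$ are parallel, then $\F$ is nowhere dense.
\end{lem}

\begin{proof}
Suppose that $\F$ is dense in a nonempty open set $U$. Choose two parallel curves in $U$. Sufficiently close approximations of them by members of $\F$ are still parallel, a contradiction.
\end{proof}

The next lemma disposes of minimizers in $\PM$, following \cite[Remark 3.2]{CE}. It can be skipped if $\PM$ is strictly mean convex.

\begin{lem}
Let $\F_0$ be the set of curves in $\A_0\setminus\A'$ that span an area minimizing disk contained in $\PM$. Then $\F_0$ is nowhere dense.
\end{lem}

\begin{proof}
Let $\Gamma\in\F_0$ span the minimizer $D\subset\PM$. Let $\Gamma_1\in\A_0$ be a curve cutting $D$ into an annulus $R$, bounded by $\Gamma\cup\Gamma_1$, and a disk $D_1$. We show that $\Gamma_1\in\A'$.

Let $E$ be a minimizer for $\Gamma_1$, so that $|E|\leq|D_1|$. If $E$ were proper, then $R\cup E$ would be an embedded disk of area at most $|D|$. By Lemma 2.3 it would be a minimizer for $\Gamma$. It would be neither proper nor contained in $\PM$, contrary to Lemma 2.1. So $E$ is one of the sides of $\Gamma_1$ in $\PM$. If it were the side containing $R$, then the closure of $E\setminus R$ would span $\Gamma$ with area less than $|E|\leq|D_1|<|D|$. Hence $E=D_1$.

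Thus every neighborhood of a curve in $\F_0$ contains a nonempty open set that misses $\F_0$, obtained by pushing the curve slightly into $D$.
\end{proof}

\begin{thm}
Suppose that $M$ is a compact, orientable, mean convex $3$-manifold and $H_2(M,\BZ)=0$. Then the set $\A'$ of curves spanning exactly one area minimizing disk is generic, and in particular dense, in the space $\A$ of simple closed curves in $\PM$ that are nullhomotopic in $M$.
\end{thm}

\begin{proof}
Say that a compact set $K\subset M$ {\em encloses} a point $p\in M\setminus K$ if the component of $M\setminus K$ containing $p$ does not meet $\PM$.

\vspace{0.2cm}

\noindent\textbf{Claim 1:} If $D\neq D'$ are proper minimizers with the same boundary, then $K=D\cup D'$ encloses every point of some nonempty open set.

\vspace{0.2cm}

Parametrize the two disks so that they agree on the boundary. Then $D-D'$ is a $2$-cycle, and it bounds a $3$-chain in $M$ because $H_2(M,\BZ)=0$. Attach an outer collar to $M$. The local degree of the chain is locally constant off $K$. It vanishes outside $M$, and therefore on $\PM\setminus K$. It jumps by $\pm1$ across a point that lies on only one of the two disks. So it is nonzero on some component of $M\setminus K$, and this component misses $\PM$.

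\vspace{0.2cm}

\noindent\textbf{Claim 2:} Disjoint, compact, connected sets $K_1,K_2$ that both meet $\PM$ enclose no common point.

\vspace{0.2cm}

Suppose that both enclose $p$. Follow a path from $p$ to $\PM$ until it first meets $K_1\cup K_2$, say in $K_1$. This initial arc together with $K_1$ is a connected subset of $M\setminus K_2$ that contains $p$ and meets $\PM$. So $K_2$ does not enclose $p$, a contradiction.

\vspace{0.2cm}

Now fix a dense sequence $p_1,p_2,\dots$ in $M$. For $k\geq1$, let $\F_k$ be the set of curves that span two proper minimizers whose union encloses $p_k$. By Lemma 2.1 and Claim 2, no two curves of $\F_k$ are disjoint. By Lemma 3.1, $\F_k$ is nowhere dense. By Lemma 2.1 and Claim 1,
\begin{equation}\label{cover}
\A_0\setminus\A'\ \subset\ \F_0\cup\F_1\cup\F_2\cup\cdots .
\end{equation}
Since $\A_0$ is generic and $\F_0$ is nowhere dense as well, $\A'$ is generic.
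\end{proof}

\section{Generic Uniqueness for Area Minimizing Surfaces}

In this section a minimizer is an absolutely area minimizing surface with boundary in $\A_0$. We use the same letter for a current and its support.

We first note two consequences of Lemma 2.2 for a minimizer $\Sigma$ with boundary $\Gamma$. No component of $\Sigma\setminus\Gamma$ is a cycle, since it could be deleted. So each component accumulates on $\Gamma$, and {\em $\Sigma$ is connected}. A component lying in $\PM$ is a component of $\PM\setminus\Gamma$. As it is not a cycle, it spans $\Gamma$ by itself, and by minimality it is the whole current. So {\em $\Sigma$ is either proper or one of two sides of $\Gamma$ in $\PM$}.

It remains to supply the disjointness part of Lemma 2.1. This is the usual exchange argument; compare \cite{Ha}, \cite[Lemma 4.1]{Co} and \cite[Lemma 2.5]{CE}.

\begin{lem}
Proper minimizers $\Sigma_1,\Sigma_2$ with parallel boundaries $\Gamma_1,\Gamma_2$ are disjoint.
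\end{lem}

\begin{proof}
Suppose that they meet. They share no component, because a common component would accumulate on $\Gamma_1\cap\Gamma_2=\emptyset$. By unique continuation and the local description of the intersection of two minimal surfaces, $|\Sigma_1\cap\Sigma_2|=0$ and the surfaces cross transversally at some interior point $x$.

Let $R\subset\PM$ be the annulus between the curves, with the boundary orientation. Reversing the $\Sigma_i$ if necessary, we may assume that $\Sigma_1-\Sigma_2+[R]$ is a cycle. Since $H_2(M,\BZ)=0$, it equals $\partial(f[M])$ for an integer valued $BV$ function $f$. The trace of $f$ on $\PM$ is $1$ on $R$ and $0$ elsewhere.

In the four quadrants at $x$, the function $f$ takes the values $c$, $c+\theta_1$, $c+\theta_2$ and $m=c+\theta_1+\theta_2$, where $\theta_1,\theta_2\geq1$ are the multiplicities of the two surfaces. So $m\geq2$ or $c\leq-1$. Put $V=\{f\geq m\}$ in the first case, and $V=\{f\leq c\}$ otherwise. Then $V$ has zero trace on $\PM$, and near $x$ it is a single quadrant.

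By the coarea formula \cite[4.5.17]{Fe}, $\pm\partial[V]=P_1-P_2$, where $P_i$ is a piece of $\Sigma_i$, in the sense that the masses of $P_i$ and $\Sigma_i-P_i$ add up to that of $\Sigma_i$. The currents
\[
\Sigma_1-P_1+P_2\qquad\text{and}\qquad\Sigma_2-P_2+P_1
\]
have the same boundaries as $\Sigma_1$ and $\Sigma_2$, and no greater total mass. So both are minimizers. But near $x$ the first contains half of each of two transverse sheets, contrary to Lemma 2.2.
\end{proof}

\begin{thm}
Suppose that $M$ is a compact, orientable, mean convex $3$-manifold and $H_2(M,\BZ)=0$. Then the set $\A'$ of curves spanning exactly one absolutely area minimizing surface is generic, and in particular dense, in the space $\A$ of simple closed curves in $\PM$ that are nullhomologous in $M$.
\end{thm}

\begin{proof}
Define $\F_0,\F_1,\ldots\subset\A_0$ as in Section 3, with surfaces in place of disks. The proof of Lemma 3.2 applies to $\F_0$, with the current $[R]+E$ in place of $R\cup E$ and with no need for Lemma 2.3. For $k\geq1$, Lemma 4.1 and Claim 2 show that no two curves of $\F_k$ are parallel. So every $\F_k$ is nowhere dense.

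If $\Sigma\neq\Sigma'$ are proper minimizers with the same boundary, then $\Sigma-\Sigma'=\partial(f[M])$ for a nonzero function $f$. Extended by zero outside $M$, this function is locally constant off the null set $\Sigma\cup\Sigma'$, by the constancy theorem. So Claim 1 holds again, and \eqref{cover} follows.
\end{proof}

\section{Concluding Remarks}

\subsection*{The exact form of the generic set}
Limits of minimizers are needed only to determine the Borel class of the set of curves of uniqueness. The argument is the standard one.

\begin{prop}
For disks and for surfaces, $\A'\cap\A_0$ is equal to a countable intersection of open dense subsets of $\A$.
\end{prop}

\begin{proof}
The set is dense by Theorems 3.3 and 4.2, so it suffices to show that it is a $G_\delta$ in $\A_0$. Let $a(\Gamma)$ be the least area spanned by $\Gamma$. If two curves in $\A_0$ bound an annulus $R$, then their values of $a$ differ by at most $|R|$. To see this, attach $R$ to a minimizer, or remove $R$ if the minimizer contains it. Each curve in $\A_0$ has annular neighborhoods of arbitrarily small area, and all nearby curves are parallel to a boundary curve of such a neighborhood. Hence $a$ is continuous on $\A_0$.

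Measure the distance between currents in the flat norm. For disks, embed $M$ in some $\BR^n$ and use the $L^2$ distance between conformal parametrizations, normalized to agree with the boundary curve at three fixed points of $S^1$. Let $\Gamma_i\to\Gamma$ in $\A_0$. By the Federer--Fleming theorem, or by the Courant--Lebesgue lemma and Rellich's theorem, any minimizers for the $\Gamma_i$ have a convergent subsequence. The limit spans $\Gamma$ and has mass, or energy, at most $\lim a(\Gamma_i)=a(\Gamma)$. So it is a minimizer; in the case of disks it is continuous by \cite{Mo2}. Therefore the curves with two minimizers at distance at least $1/k$ form a closed subset of $\A_0$. The union of these sets is $\A_0\setminus\A'$.
\end{proof}

The restriction to $\A_0$ cannot be dropped.

\begin{exmp}
{\em In Theorem 3.3, the set $\A'$ need not be a $G_\delta$.} Let $M$ be the product $S^2\times[0,L]$, with $S^2$ the unit sphere, capped smoothly by a ball along $S^2\times\{L\}$. Let $\Omega^\pm\subset\PM$ be the open disks to the left and right of a curve $\Gamma$, and put $a^\pm(\Gamma)=|\Omega^\pm|$. Their Riemann maps are competitors, so a minimizer has area at most $2\pi$. For large $L$, the monotonicity formula keeps it out of the cap. Its height function is then harmonic, so it lies in $\PM$. Thus $\Gamma\in\A'$ exactly when $a^+(\Gamma)\neq a^-(\Gamma)$.

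The functions $a^\pm$ are lower semicontinuous, because a compact subset of $\Omega^\pm$ stays on its side when $\Gamma$ is perturbed. So $X=\{a^+\leq1,\ a^-\leq1\}$ is closed in $\A$, and $Y=\{a^+=a^-=1\}$ is a $G_\delta$ in $X$. The set $X$ is nonempty, since an Osgood curve \cite{Os} can fill nearly all of the sphere. We claim that $Y$ and $\A'\cap X$ are both dense in $X$. They are disjoint, so Baire's theorem then shows that $\A'$ is not a $G_\delta$.

Take $\Gamma\in X$, so that $|\Gamma|>2$, and a fine geodesic triangulation of $S^2$. If the interior of a triangle meets $\Gamma$, then it meets both $\Omega^+$ and $\Omega^-$ in positive area. Moving mass from $\Gamma$ to $\Omega^\pm$ inside such triangles, we obtain a measure $\mu$ with positive density that gives each triangle its original area and has $\mu(\Omega^+)=\mu(\Omega^-)=1$. By moving a little mass back, we can instead arrange that $\mu(\Omega^+)<\mu(\Omega^-)=1$.

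The Oxtoby--Ulam theorem \cite{OU} says that two nonatomic measures of the same finite mass on a cell, both positive on open sets and zero on the boundary, are related by a homeomorphism fixing the boundary. Applied in each triangle, it gives a homeomorphism $h$ of $S^2$, close to the identity, with $|h(B)|=\mu(B)$ for all Borel sets $B$. The curve $h\circ\Gamma$ lies in $Y$ for the first choice of $\mu$, and in $\A'\cap X$ for the second. This proves the claim.
\end{exmp}

\subsection*{The assumption on homology}
For disks, $H_2(M,\BZ)=0$ was used only in Claim 1, and it can be avoided by passing to the universal cover. There two proper minimizers with the same boundary lift to a $2$-cycle attached to some boundary component $C$. Every loop in the cover is nullhomotopic, so all paths from a given point to the outer collar of $C$ have the same intersection number mod $2$ with this cycle. With this number in place of the local degree, and $C$ in place of $\PM$, both claims hold as before. Indexing the sets $\F_k$ by the countably many pairs $(p_k,C)$, with $p_k$ dense in the cover, we recover the genericity statement of \cite[Theorem 3.1]{CE}.

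\begin{thebibliography}{CMMS}

\bibitem[CMMS]{CMMS} G. Caldini, A. Marchese, A. Merlo, S. Steinbr\"uchel, {\em Generic uniqueness for the Plateau problem}, J. Math. Pures Appl. {\bf 181} (2024); arXiv:2302.01320.

\bibitem[Co]{Co} B. Coskunuzer, {\em Generic uniqueness of area minimizing disks for extreme curves}, Amer. J. Math. {\bf 132} (2010); arXiv:0810.4985.

\bibitem[CE]{CE} B. Coskunuzer, T. Etg\"u, {\em Uniqueness of area minimizing surfaces for extreme curves}, Rev. Mat. Iberoam. {\bf 30} (2014); arXiv:1207.4695.

\bibitem[Fe]{Fe} H. Federer, {\em Geometric measure theory}, Springer-Verlag, New York, 1969.

\bibitem[Ha]{Ha} J. Hass, {\em Surfaces minimizing area in their homology class and group actions on $3$-manifolds}, Math. Z. {\bf 199} (1988) 501--509.

\bibitem[M]{M} F. Morgan, {\em Almost every curve in $\BR^3$ bounds a unique area minimizing surface}, Invent. Math. {\bf 45} (1978) 253--297.

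\bibitem[Mo1]{Mo1} C.B. Morrey, {\em An analytic characterization of surfaces of finite Lebesgue area. Part I}, Amer. J. Math. {\bf 57} (1935) 692--702.

\bibitem[Mo2]{Mo2} C.B. Morrey, {\em The problem of Plateau on a Riemannian manifold}, Ann. of Math. (2) {\bf 49} (1948) 807--851.

\bibitem[MY1]{MY1} W. Meeks, S.T. Yau, {\em The classical Plateau problem and the topology of three-dimensional manifolds}, Topology {\bf 21} (1982) 409--442.

\bibitem[MY2]{MY2} W. Meeks, S.T. Yau, {\em The existence of embedded minimal surfaces and the problem of uniqueness}, Math. Z. {\bf 179} (1982) 151--168.

\bibitem[NR]{NR} D. Ntalampekos, M. Romney, {\em Polyhedral approximation and uniformization for non-length surfaces}, arXiv:2206.01128.

\bibitem[Os]{Os} W.F. Osgood, {\em A Jordan curve of positive area}, Trans. Amer. Math. Soc. {\bf 4} (1903) 107--112.

\bibitem[OU]{OU} J.C. Oxtoby, S.M. Ulam, {\em Measure-preserving homeomorphisms and metrical transitivity}, Ann. of Math. (2) {\bf 42} (1941) 874--920.

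\bibitem[SW]{SW} B. Solomon, B. White, {\em A strong maximum principle for varifolds that are stationary with respect to even parametric elliptic functionals}, Indiana Univ. Math. J. {\bf 38} (1989) 683--691.

\bibitem[Tr]{Tr} A.J. Tromba, {\em The set of curves of uniqueness for Plateau's problem has a dense interior}, Lecture Notes in Math. {\bf 597}, Springer, Berlin, 1977, 696--706.

\bibitem[Wh1]{Wh1} B. White, {\em The space of $m$-dimensional surfaces that are stationary for a parametric elliptic functional}, Indiana Univ. Math. J. {\bf 36} (1987) 567--602.

\bibitem[Wh2]{Wh2} B. White, {\em The maximum principle for minimal varieties of arbitrary codimension}, Comm. Anal. Geom. {\bf 18} (2010) 421--432.

\end{thebibliography}

\end{document}
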